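\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem*{rem*}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cro}{\mathrm{cr}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Almost all boundary slopes can go undetected]{Almost all boundary slopes of a knot can go undetected by the character variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chesebro and Tillmann found hyperbolic knots with a strict boundary slope that is not strongly detected by the character variety, and asked whether this slope is weakly detected. We show that it is not. We then construct hyperbolic knots for which the proportion of boundary slopes that are detected, strongly or weakly and in any characteristic, tends to zero.
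\end{abstract}

\maketitle

\section{Introduction}

Since the work of Culler and Shalen \cite{CS}, representations into $\SL_2$ have been a principal source of essential surfaces in 3--manifolds. A representation of the fundamental group into $\SL_2(\F)$, where $\F$ is a field with a discrete valuation, makes the group act on a tree, and an action with no fixed vertex yields surfaces. The valuation usually comes from an ideal point of a curve in the complex character variety. It may also come from an ideal point in positive characteristic \cite{GT}, or from an algebraic non-integral representation \cite{SZ}.

Let $M$ be the exterior of a non-trivial knot in $S^3$, with the standard framing. An \emph{essential} surface in $M$ is non-empty, orientable, properly embedded and $\pi_1$--injective, and has no sphere or boundary parallel component. Suppose that $\pi_1(M)$ acts on a tree without inversions and with no fixed vertex. We call an essential surface $\Sigma$ \emph{associated} to the action if the group of each component of $M-\Sigma$ fixes a vertex. All surfaces produced by the Culler--Shalen construction have this property. A slope is \emph{$\SL_2$--detected} if it is the boundary slope of a surface associated to the action given by some representation into $\SL_2(\F)$, for some discretely valued field $\F$. The detection is \emph{weak} if a closed surface is associated to the same action, and \emph{strong} otherwise. A slope that is not $\SL_2$--detected is therefore neither strongly nor weakly detected by any ideal point of the character variety.

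A boundary slope is \emph{strict} if it is realised by a surface other than a fibre or semi-fibre. In $S^3$ this holds for all non-zero boundary slopes. The slopes strongly detected by ideal points can be read off from the Newton polygon of the $A$--polynomial \cite{CCGLS}, and they include all strict boundary slopes of two--bridge knots \cite{Oh}. Schanuel and Zhang \cite{SZ} found graph manifolds with strict boundary slopes that are not strongly detected. The closest earlier work is that of Chesebro and Tillmann \cite{CT}, who proved that for $k>1$ the strict boundary slope $4(k+4)$ of the hyperbolic pretzel knot $(3,5,2k+1,2)$ is not strongly detected by the complex character variety. Later work has produced undetected \emph{closed} surfaces, in knot exteriors \cite{CKT} and in all characteristics \cite{GT,GMT}. We know of no earlier proof that a strict boundary slope of a hyperbolic knot escapes both kinds of detection.

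\begin{que}[Chesebro--Tillmann 2005]\label{que:weak}
Does some ideal point weakly detect the slope $4(k+4)$ of the pretzel knot $(3,5,2k+1,2)$?
\end{que}

These pretzel knots are prime and alternating, so the following gives a negative answer.

\begin{thm}\label{thm:weak}
No slope other than $1/0$ of a prime alternating knot is weakly detected.
\end{thm}

The examples of \cite{CT} supply one missing slope for each knot. Our main result is that nearly every slope can be missing.

\begin{thm}\label{thm:main}
For each $n\ge1$ there is a hyperbolic alternating knot $K_n$ in $S^3$ such that
\begin{enumerate}
\item $K_n$ has at least $14^n$ boundary slopes,
\item at most $(2n+2)12^n+1$ of its boundary slopes are $\SL_2$--detected, and
\item at least $14^n-12^n$ of its strict boundary slopes are not $\SL_2$--detected.
\end{enumerate}
In particular, the proportion of boundary slopes of $K_n$ that are $\SL_2$--detected tends to zero.
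\end{thm}

The knots and the slopes in (3) are explicit. For example, $K_1$ is a Montesinos knot and its boundary slopes $144$ and $288$ are not $\SL_2$--detected.

Here is an outline of the proof. The knot $K_n$ is a necklace of $n$ Montesinos tangles, each of which has four sides: three face twist regions and one faces the rest of the knot. Section \ref{sec:many} gives $14$ ways of spanning each tangle and shows that any combination of them is essential. In a single tangle these surfaces are modelled on the type II and type III surfaces of Hatcher and Oertel \cite{HO}. For the type II surfaces, it suffices that two \emph{adjacent} sides be left unaltered. Chesebro and Tillmann were the first to use this dependence on cyclic order against the character variety, which they did by means of mutation.

Section \ref{sec:weak} proves Theorem \ref{thm:weak}, and reduces Theorem \ref{thm:main} to representations for which the meridian fixes no vertex. Section \ref{sec:few} computes the slope of such a representation directly from the diagram. The idea of studying valuations one twist region at a time goes back to Ohtsuki \cite{Oh}. We find that a representation needs a \emph{strict majority} of the four sides, wherever they lie, and this leaves $12$ of the $14$ possibilities. The computation uses only the ultrametric inequality, so it is valid over every valued field.

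\begin{rem*}
The theorem is special to matrices of size two. Friedl, Kitayama and Nagel \cite{FKN} show that each connected essential surface is detected by the $\SL_N(\mathbb{C})$--character variety for some $N$.
\end{rem*}

Our construction depends on Conway spheres, and it does not settle the other problem posed in \cite{CT}.

\begin{que}[Chesebro--Tillmann 2005]
Can a strict boundary slope of a small knot fail to be detected?
\end{que}

\section{Knots with many boundary slopes}\label{sec:many}

This section defines $K_n$ and exhibits $14^n$ of its boundary slopes.

\subsection{Setup from \cite{Oz}}

A connected plane graph $\Gamma$ with signed edges determines a checkerboard surface $F(\Gamma)$, with a disc for each vertex and a half-twisted band for each edge. Its boundary has a diagram $\DD(\Gamma)$ whose black regions are the vertices of $\Gamma$ and whose white regions are the faces. We fix the handedness of the bands so that a positive edge gives a positive crossing whenever Seifert's smoothing of that crossing separates the two black regions.

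A \emph{state} of a diagram is a choice of smoothing at each crossing. Its \emph{state surface} has a disc for each resulting circle and a half-twisted band for each crossing. The \emph{state graph} has these circles as vertices and the crossings as edges. A spanning surface is \emph{$\pi_1$--essential} if the frontier of its regular neighbourhood in the link exterior is incompressible, boundary incompressible and not boundary parallel. For a knot, the slope of such a surface is a boundary slope. We use three facts.
\begin{itemize}
\item[(F1)] The slope of a state surface of a knot is twice the sum of the signs of those crossings at which the state differs from Seifert's. This is a standard linking number count; compare \cite{CuT}.
\item[(F2)] A state surface of a connected diagram is an iterated Murasugi sum of the checkerboard surfaces given by the blocks of its state graph. A Murasugi sum of $\pi_1$--essential surfaces is $\pi_1$--essential \cite[Lemma 3.4 and \S4]{Oz}.
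\item[(F3)] The checkerboard surfaces of a reduced prime alternating diagram are $\pi_1$--essential \cite[Lemma 3.3]{Oz}.
\end{itemize}

For non-alternating diagrams we use a form of Whitehead's cut vertex argument \cite{Wh}. Begin with the dual graph of $\Gamma$. Suppose that an edge of $\DD(\Gamma)$ passes over at both of its ends, and let $X$ be the white region it borders. Detach from $X$ the two dual edges corresponding to these two crossings, and join them into one edge. Doing this for all such edges of the diagram gives a graph $W_+$. Define $W_-$ in the same way from the edges that pass under at both ends. We assume that no closed curves are formed.

\begin{lem}\label{lem:whitehead}
Suppose that $\chi(F(\Gamma))<0$ and that $W_+$ and $W_-$ are connected, with no loops and no cut vertices. Then $F(\Gamma)$ is $\pi_1$--essential.
\end{lem}

\begin{proof}
Thicken $F(\Gamma)$ so that the link $L$ lies on the boundary of the complementary handlebody $H$. The white regions give discs that cut $H$ into an upper ball $H_+$ and a lower ball $H_-$. We may arrange that $L$ crosses the boundary of a white disc once for each alternating edge of the diagram, and nowhere else. The white discs and the arcs of $L$ then form the graph $W_\pm$ on the sphere $\partial H_\pm$.

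The surface $\partial H-L$ is incompressible in the thickening, which is an $I$--bundle. Suppose that it has a compressing disc in $H$, and choose one meeting the white discs minimally. There are no circles of intersection. If there is an arc, an outermost one gives an arc $\beta$ on $\partial H_\pm$ that has both ends on one vertex of $W_\pm$ and otherwise misses the graph. That vertex is not a cut vertex, so one side of $\beta$ contains no other vertex. There are no loops, so that side contains no edge. Sliding $\beta$ across it reduces the intersection, which is impossible. Hence the boundary of the compressing disc lies on $\partial H_\pm$ and misses the connected graph $W_\pm$. It therefore bounds a disc in $\partial H-L$, a contradiction.

Finally, an incompressible orientable surface in a link exterior, all of whose components have negative Euler characteristic, is boundary incompressible and not boundary parallel.
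\end{proof}

\subsection{Boundary slopes for $K_n$}

For $1\le i\le n$ and $1\le j\le 3$ put
\[
e_1=12n+1,\qquad e_i=12n\cdot16^{i-1}\ \ (i>1),\qquad q_{ij}=12n\cdot 16^{i-1}\cdot2^j+1 .
\]
Let $\Theta_i$ be the plane graph with two terminal vertices joined, from top to bottom, by a \emph{bundle} of $e_i$ parallel edges and by three paths of lengths $q_{i1},q_{i2},q_{i3}$. Arrange $\Theta_1,\dots,\Theta_n$ in a cycle, joining each to the next by a path of three \emph{necklace edges}, as in Figure \ref{fig:theta}. Give every edge the positive sign. Call the result $\Gamma_n$, call its two large faces $N$ and $S$, and let $K_n=\partial F(\Gamma_n)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,v/.style={circle,fill,inner sep=1.3pt}]
\node[v] (L) at (0,0) {}; \node[v] (R) at (6,0) {};
\foreach \b in {28,42,56} \draw (L) to[bend left=\b] (R);
\foreach \y/\j in {0/1,-0.8/2,-1.6/3}{
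 \node[v] (a\j) at (1.5,\y) {}; \node[v] (b\j) at (4.5,\y) {};
 \draw (L)--(a\j); \draw (b\j)--(R);
 \draw[dashed] (a\j)--node[above]{\small $q_{i\j}$} (b\j);}
\node at (3,1.85) {\small $e_i$};
\foreach \x in {-3,-2,-1,7,8,9} \node[v] at (\x,0) {};
\draw (-3,0)--(L); \draw (R)--(9,0);
\node at (-1.5,1.2) {$N$}; \node at (-1.5,-1.2) {$S$};
\end{tikzpicture}
\caption{The graph $\Theta_i$ and the necklace edges beside it}\label{fig:theta}
\end{figure}

Removing a full twist does not change the number of components of a link. Such moves reduce $\Theta_i$ to a single edge for $i>1$ and delete the edges of $\Theta_1$. What remains is a tree, so $K_n$ is a knot. The graph $\Gamma_n$ is $2$--connected, so the diagram is reduced, prime and alternating, and $K_n$ is prime \cite{Me}. The graph is also bipartite. Hence $F(\Gamma_n)$ is a Seifert surface and all crossings are positive.

A \emph{pattern} $\omega$ is a choice, for each $i$, of $\epsilon_i\in\{0,1\}$ and $I_i\subset\{1,2,3\}$. Define
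\[
\sigma(\omega)=\sum_{i}\Big(\epsilon_ie_i+\sum_{j\in I_i}q_{ij}\Big)
\qquad\text{and}\qquad
r(\omega)=2\sigma(\omega)-2\sum_{\epsilon_i=0}|I_i| .
\]
The $4n$ numbers $e_i,q_{ij}$ are $12n$ times distinct powers of two, each increased by $0$ or $1$. Therefore
\begin{equation}\label{eq:gap}
|\sigma(\omega)-\sigma(\omega')|\ge 8n\qquad\text{whenever }\omega\ne\omega'.
\end{equation}
A pattern is \emph{admissible} if $\{1,3\}\not\subset I_i$ whenever $\epsilon_i=0$. It is \emph{sparse} if $|I_i|\le1$ whenever $\epsilon_i=0$. There are $(8+6)^n$ admissible patterns, and $(8+4)^n$ of them are sparse.

Fix an admissible pattern $\omega$. We first change the diagram. For odd $q$, let $\Pi_q$ be the graph with two terminals consisting of one negative edge in series with $q-1$ parallel negative edges. For each $i$ with $\epsilon_i=0$, modify $\Theta_i$ as follows.
\begin{itemize}
\item For each $j\in I_i$, replace the $j$th path by $\Pi_{q_{ij}}$ and add one edge to the bundle.
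\item If $1\in I_i$, move the bundle from the top to the bottom.
\end{itemize}
The tangle of $\Theta_i$ is a sum of rational tangles with fractions $e_i$, $1/q_{i1}$, $1/q_{i2}$, $1/q_{i3}$, and $\Pi_q$ gives a rational tangle with fraction $1/q-1$. Rational tangles are determined by their fractions \cite{Co}, so integer summands can be moved past rational summands or absorbed into them. Thus the modification is an isotopy of the tangle rel boundary, and the new diagram still represents $K_n$.

Next we choose a state of the new diagram. For each $i$ with $\epsilon_i=1$, call the edges of the bundle of $\Theta_i$, and of its paths indexed by $I_i$, \emph{switched}. At a switched edge take the smoothing that joins the black regions, and at every other edge take the smoothing that separates them. Let $F_\omega$ be the state surface.

\begin{lem}\label{lem:slope}
The slope of $F_\omega$ is $r(\omega)$.
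\end{lem}

\begin{proof}
Consider a modified $\Theta_i$. Its terminals are oppositely oriented discs of the Seifert surface $F(\Gamma_n)$, so we may suppose that both strands enter the tangle at the top. Each summand connects its two upper ends to its two lower ends, so all strands between summands point downwards. At the positive edges, Seifert's smoothing therefore still separates the black regions.

In $\Pi_q$, one strand descends through the $q-1$ parallel crossings. The other descends through the single crossing, ascends through the parallel crossings, and descends through the single crossing again. So Seifert's smoothing separates the black regions at the single crossing and joins them at the other $q-1$. As their edges are negative, these $q-1$ crossings are positive.

The state thus differs from Seifert's at the switched crossings and at $q_{ij}-1$ crossings of each $\Pi_{q_{ij}}$. All of these are positive, and (F1) gives the result.
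\end{proof}

\begin{lem}\label{lem:essential}
The surface $F_\omega$ is $\pi_1$--essential.
\end{lem}

\begin{proof}
If $\epsilon_i=1$, the switched edges of $\Theta_i$ form a $2$--connected plane graph. Each of its faces gives one state circle. Hence the state graph has the following blocks:
\begin{itemize}
\item for each $i$ with $\epsilon_i=1$, the dual of the graph of switched edges of $\Theta_i$;
\item for each $i$ with $\epsilon_i=1$ and each $j\notin I_i$, a cycle of length $q_{ij}$;
\item one \emph{main block}, obtained from the modified necklace by contracting each $\Theta_i$ with $\epsilon_i=1$ to a vertex.
\end{itemize}
Blocks of the first two kinds give reduced prime alternating diagrams, and so does the main block if it has no negative edges. By (F2) and (F3), it remains to verify the hypotheses of Lemma \ref{lem:whitehead} when the main block has negative edges. The condition on the Euler characteristic is clear.

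The dual of the main block consists of $3n$ edges from $N$ to $S$, and one chain from $N$ to $S$ for each $i$ with $\epsilon_i=0$. Exchanging top and bottom if necessary, suppose that $I_i\subset\{2,3\}$. The chain starts with a path dual to the bundle and continues with three pieces. For $j\notin I_i$ the $j$th piece consists of $q_{ij}$ parallel edges. For $j\in I_i$ it consists of two negative paths with common ends, of lengths $1$ and $q_{ij}-1$.

Suppose that $I_i\neq\emptyset$. The negative pieces are consecutive. They form a run from a vertex $X$ to a vertex $Y$, which is the union of a left path and a right path. Immediately above the run is a family of at least three parallel positive edges, from a vertex $X'$ to $X$. Immediately below it is another such family, from $Y$ to a vertex $Y'$. When $Y=S$, this second family consists of the edges dual to the necklace edges, and $Y'=N$.

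The only non-alternating edges of the diagram are the four that leave each run. The tangle of a run is alternating, so two diagonally opposite ones pass over at both ends, and the other two pass under at both ends. Consequently, in each of $W_+$ and $W_-$, one of the two paths is joined at $X$ to an edge $X'X$, and the other is joined at $Y$ to an edge $YY'$. Unaltered edges $X'X$ and $YY'$ remain. The middle one of each three necklace edges is never involved, so an unaltered edge $NS$ remains too. No loops or closed curves are formed.

The graph $W_\pm$ therefore contains two embedded paths from $X'$ to $Y'$. One starts with an edge $X'X$ and bypasses $Y$, and the other bypasses $X$ and ends with an edge $YY'$. Between them they visit every vertex of the run. Each extends to an embedded cycle containing the path dual to the bundle. The union of these two cycles is $2$--connected and contains all vertices of the chain, including $N$ and $S$. If $I_i=\emptyset$, a single cycle has this property. Since all of these subgraphs share $N$ and $S$, the graph $W_\pm$ is connected and has no cut vertex.
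\end{proof}

\begin{pro}\label{pro:many}
The knot $K_n$ is hyperbolic, and the numbers $r(\omega)$ for admissible $\omega$ are $14^n$ distinct boundary slopes of $K_n$.
\end{pro}

\begin{proof}
They are boundary slopes by Lemmas \ref{lem:slope} and \ref{lem:essential}. They are distinct by \eqref{eq:gap}, since $\sigma(\omega)-2n\le r(\omega)/2\le\sigma(\omega)$. A prime alternating knot is hyperbolic or a torus knot \cite{Me}, and a torus knot has only two boundary slopes.
\end{proof}

\section{Finite slopes of alternating knots are not weakly detected}\label{sec:weak}

In this section $M$ is the exterior of a non-trivial knot, $\mu$ is a meridian, and $\pi_1(M)$ acts without inversions on a tree $T$. A surface is \emph{dual} to the action if its preimage in the universal cover $\widetilde M$ is $f^{-1}(E)$, where $E$ is the set of midpoints of edges and $f\colon\widetilde M\to T$ is an equivariant map transverse to $E$. Compressing a dual surface, or discarding its spheres and boundary parallel components, gives a dual surface. If no vertex is fixed, then a dual surface is non-empty. See \cite[\S2.3]{CS} or \cite[\S2]{Sh}. Tubing a surface along annuli in $\partial M$ is a familiar device \cite{CGLS}; the point below is to keep each surface disjoint from the one before.

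\begin{lem}\label{lem:fold}
Suppose that $\mu$ fixes a vertex and that $\Sigma$ is a dual essential surface with non-empty boundary of slope other than $1/0$. Then one of the annuli into which $\partial\Sigma$ cuts $\partial M$ has a lift whose two boundary lines are sent by $f$ to the same midpoint.
\end{lem}

\begin{proof}
Represent $\mu$ by a curve that crosses these annuli in spanning arcs. The midpoints met by a lift of this curve define a bi-infinite edge path in $T$, which $\mu$ shifts along itself. If no two consecutive midpoints were equal, this path would be a line translated by $\mu$, and $\mu$ would fix no vertex.
\end{proof}

\begin{lem}\label{lem:disjoint}
Suppose that $\mu$ fixes a vertex but $\pi_1(M)$ does not, and that some associated surface has boundary slope $r\ne1/0$. Then $M$ contains an essential surface with boundary slope $r$ and a closed essential surface disjoint from it.
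\end{lem}

\begin{proof}
Let $\Sigma$ be the associated surface. Its dual tree maps equivariantly to $T$, with vertices going to vertices and edges to geodesics. This gives an essential surface $\Sigma_0$ dual to the action on $T$. It consists of parallel copies of some components of $\Sigma$, and we take it to be disjoint from $\Sigma$.

Suppose that $\Sigma_k$ is a dual essential surface with non-empty boundary of slope $r$. Let $A$ be the annulus given by Lemma \ref{lem:fold}. An invariant orientation of the edges of $T$ co-orients $\Sigma_k$, and $A$ lies on the same side of $\Sigma_k$ at both of its boundary curves. Near each lift of $A$, homotope $f$ equivariantly so as to push the image of the lift across the midpoint. The new dual surface $\Sigma^*$ is $\Sigma_k$ tubed along $A$, and it has two fewer boundary curves. Pushing it to the side containing $A$ makes it disjoint from $\Sigma_k$.

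If $\Sigma^*$ is compressible, an innermost disc argument on the incompressible surface $\Sigma_k$ gives a compressing disc that misses $\Sigma_k$. So we can compress $\Sigma^*$ fully in the complement of $\Sigma_k$, and then discard spheres and boundary parallel components. The result is a dual essential surface $\Sigma_{k+1}$ that is disjoint from $\Sigma_k$ and has fewer boundary curves.

The sequence $\Sigma,\Sigma_0,\Sigma_1,\dots$ ends with a closed surface. Its last two terms are as required.
\end{proof}

\begin{pro}\label{pro:weak}
Let $M$ be the exterior of a prime alternating knot. If $\mu$ fixes a vertex of $T$ but $\pi_1(M)$ does not, then no associated surface has a boundary slope other than $1/0$.
\end{pro}

\begin{proof}
Otherwise Lemma \ref{lem:disjoint} gives an essential surface $\Sigma$ of slope $r\neq1/0$ and a closed essential surface disjoint from it. Menasco \cite[Theorem 2]{Me} proved that every closed incompressible surface in the complement of a prime alternating knot contains a curve isotopic to a meridian. So $\mu$ is homotopic into $M-\Sigma$, and it fixes a vertex of the dual tree of $\Sigma$.

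Apply Lemma \ref{lem:fold} to this tree. We obtain a lifted annulus whose two boundary lines lie on the same component of the preimage of $\Sigma$. A spanning arc of the annulus is then homotopic rel endpoints into $\Sigma$. By the loop theorem $\Sigma$ is boundary compressible, which is impossible for an essential surface in a knot exterior.
\end{proof}

If a closed surface is associated to an action, then $\mu$ fixes a vertex. Thus Theorem \ref{thm:weak} follows.

\section{Few slopes of $K_n$ are strongly detected}\label{sec:few}

Now let $M$ be the exterior of $K_n$, and let $\rho\colon\pi_1(M)\to\SL_2(\F)$ be a representation over a valued field. Write the valuation as a non-archimedean absolute value and extend it to the algebraic closure, which we again call $\F$. An element fixes a vertex of the tree exactly when its trace has absolute value at most $1$. In view of Proposition \ref{pro:weak}, we assume that $\rho(\mu)$ has an eigenvalue $m$ with $|m|>1$. Put $t=m+m^{-1}$, and take all logarithms to the base $|m|$.

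\subsection{Some lemmata}

Call a matrix in $\SL_2(\F)$ \emph{meridional} if its trace is $t$, \emph{bounded} if its trace has absolute value at most $1$, and \emph{resonant} if it has an eigenvalue $\lambda$ with $|\lambda-m^2|<|m|^2$. A \emph{square} is a quadruple $(A,B,C,D)$ of meridional matrices with $ABCD=1$. We also write it as $(a,b,b'^{-1},a'^{-1})$, so that $ab=a'b'$ and $BC=a^{-1}a'$.

\begin{lem}\label{lem:form}
Let $a,b$ be meridional with $ab=\operatorname{diag}(\lambda,\lambda^{-1})$ and $|\lambda|>1$. Then
\[
a=\begin{pmatrix}\lambda\delta&x\\ y&\delta\end{pmatrix},\qquad
b=\begin{pmatrix}\lambda\delta&-x/\lambda\\ -\lambda y&\delta\end{pmatrix},\qquad
\delta=\frac{t}{1+\lambda},\qquad
xy=\eta:=-\frac{(\lambda-m^2)(\lambda-m^{-2})}{(1+\lambda)^2}.
\]
If $ab$ is resonant then $|\eta|<1$, and otherwise $|\eta\lambda|=\max(|\lambda|,|m|^2)$. If $a',b'$ is a second such pair, with entries $x',y'$, then $P=x'y$ and $Q=xy'$ satisfy $PQ=\eta^2$ and
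\begin{equation}\label{eq:traces}
\begin{gathered}
\tr BC=2+2\eta-P-Q,\\
\tr AC=2+2\eta+P/\lambda+\lambda Q,\qquad \tr BD=2+2\eta+\lambda P+Q/\lambda .
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
The linear equations $\tr a=\tr(a^{-1}\operatorname{diag}(\lambda,\lambda^{-1}))=t$ determine the diagonal of $a$. The determinant gives $xy=\lambda\delta^2-1=\eta$, and $|\eta|=|\lambda-m^2|/|\lambda|$. The rest is matrix multiplication.
\end{proof}

\begin{lem}\label{lem:PQ}
In Lemma \ref{lem:form}, suppose that $AB$ is resonant. If $BC$ is bounded, then $|P|,|Q|\le1$. If $BC$ is resonant, then one of the following holds:
\begin{enumerate}
\item $|P|=|m|^2$, $|Q|<|m|^{-2}$, and $AC$ is bounded but $BD$ is not;
\item $|Q|=|m|^2$, $|P|<|m|^{-2}$, and $BD$ is bounded but $AC$ is not.
\end{enumerate}
\end{lem}

\begin{proof}
We have $|PQ|<1$ and $|\lambda|=|m|^2$. By \eqref{eq:traces}, $|P+Q|\le1$ if $BC$ is bounded and $|P+Q|=|m|^2$ if it is resonant. This gives the sizes of $P$ and $Q$, and \eqref{eq:traces} then gives those of $\tr AC$ and $\tr BD$.
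\end{proof}

A \emph{frame} for a meridional matrix $U$ is a pair of eigenvectors $p_U,\bar p_U$, with eigenvalues $m$ and $m^{-1}$, such that $|\det(p_U,\bar p_U)|=1$. Exchanging the two vectors gives a frame for $U^{-1}$. Write $\pr UV=|\det(p_U,p_V)|$ and $\overline{\pr UV}=|\det(\bar p_U,\bar p_V)|$. There is a scalar $\zeta$ with $|\zeta|=|m|$ such that, for all vectors $z$,
\begin{equation}\label{eq:rankone}
(U-m^{-1})z=\zeta\det(z,\bar p_U)\,p_U\qquad\text{and}\qquad (U-m)z=-\zeta\det(p_U,z)\,\bar p_U .
\end{equation}

Let $a,b$ be meridional. We define \emph{adapted} frames for this pair in two situations.

If $ab$ is bounded, then $\tr\big((a-m^{-1})(b-m)\big)=\tr ab-m^2-m^{-2}$ has absolute value $|m|^2$. So \eqref{eq:rankone} shows that $\pr ab\,\overline{\pr ab}=1$. The frames are adapted if both factors equal $1$.

If $ab$ is resonant, fix a basis of determinant one in which it is $\operatorname{diag}(\lambda,\lambda^{-1})$ with $|\lambda|>1$. Put $\kappa=m-\delta$, so that $|\kappa|=|m|$. The adapted frames are
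\begin{equation}\label{eq:frames}
p_a=\Big(1,\frac y\kappa\Big),\qquad p_b=\Big(1,-\frac{\lambda y}\kappa\Big),\qquad
\bar p_a=\Big(-\frac x\kappa,1\Big),\qquad \bar p_b=\Big(\frac x{\lambda\kappa},1\Big).
\end{equation}
These are frames because both determinants equal $1+\eta/\kappa^2$.

Frames for a square are \emph{adapted to $AB$} if they are adapted for the two pairs $(A,B)$ and $(D^{-1},C^{-1})$, with the same basis used for both in the resonant case. They are \emph{adapted to $BC$} if the same holds for the square $(B,C,D,A)$.

\begin{lem}\label{lem:change}
Suppose that each of $AB$ and $BC$ is bounded or resonant. Let the vectors $p_U$ come from frames adapted to $AB$, and the vectors $p_U/c_U$ from frames adapted to $BC$. Put $\Delta=\log|c_Ac_Bc_Cc_D|$. If $AB$ or $BC$ is bounded, then $\Delta=0$. If both are resonant, then $\Delta=2$ when $AC$ is bounded and $\Delta=-2$ when $BD$ is bounded.
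\end{lem}

\begin{proof}
Brackets refer to the frames adapted to $AB$. If $BC$ is bounded, then $\Delta=\log(\pr BC\pr DA)$.

\medskip
{\bf Case 1}\quad Both products are bounded.

Put $\alpha=\tr AB$ and $\beta=\tr BC$. Fricke's relation for the four-holed sphere is a polynomial identity with integer coefficients (see \cite{Go}). It says that $\tr AC$ and $\tr BD$ are roots of
\[
Z^2+(\alpha\beta-2t^2)Z+\big(\alpha^2+\beta^2-2t^2(\alpha+\beta)+t^4+4t^2-4\big).
\]
The middle coefficient has absolute value at most $|m|^2$ and the last has absolute value $|m|^4$. So both roots have absolute value $|m|^2$. Expanding with the help of $ABCD=1$ gives
\[
\tr\big((A-m^{-1})(B-m)(C-m^{-1})(D-m)\big)=4-4t^2+2\alpha+2\beta+m^2\tr AC+m^{-2}\tr BD,
\]
which has absolute value $|m|^4$. By \eqref{eq:rankone}, this absolute value is also $|m|^4\,\overline{\pr AB}\pr BC\overline{\pr CD}\pr DA$. The barred factors equal $1$, so $\Delta=0$.

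\medskip
{\bf Case 2}\quad Exactly one product is resonant.

After a cyclic shift of the square, we may suppose that it is $AB$. Since $p_C=\bar p_{b'}$ and $p_D=\bar p_{a'}$, the formulae \eqref{eq:frames} give $\pr BC=\pr DA=|1+P/\kappa^2|$. This equals $1$ by Lemma \ref{lem:PQ}.

\medskip
{\bf Case 3}\quad Both products are resonant.

By \eqref{eq:frames},
\[
\pr AC\pr BD=\Big|1-\frac{P}{\lambda\kappa^2}\Big|\cdot\Big|1-\frac{\lambda P}{\kappa^2}\Big| .
\]
By Lemma \ref{lem:PQ}, this is $|m|^2$ if $AC$ is bounded and $1$ if $BD$ is bounded. Apply the same statement to $(B,C,D,A)$. For frames adapted to $BC$, the product is then $1$ if $AC$ is bounded and $|m|^2$ if $BD$ is bounded. The quotient of the two products is $|c_Ac_Bc_Cc_D|$.
\end{proof}

\subsection{Calculations}

We work in the alternating diagram $\DD(\Gamma_n)$, with a basepoint above the plane. For regions $X$ and $Y$, let $[X,Y]$ be the image under $\rho$ of the loop that goes down through $X$ and comes back up through $Y$. Then $[X,Y][Y,Z]=[X,Z]$, and $[X,Y]$ is meridional when $X$ and $Y$ share an edge.

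Draw a circle around the tangle of each $\Theta_i$, and inside it draw a circle around the tangle of each of the three paths. The pieces into which these circles cut the sphere are the vertices of a tree $\TT$. It has a root $o$, vertices $v_1,\dots,v_n$ of degree $4$, and leaves $v_{ij}$. The numbers of crossings in the pieces are
\[
w(o)=3n,\qquad w(v_i)=e_i,\qquad w(v_{ij})=q_{ij}.
\]
In particular, $w(v)>\deg v\geq 1$ for every vertex $v$.

Seen from a vertex $v$, the diagram is a cyclic \emph{row} of $w(v)$ crossings and $\deg v$ tangles, lying between an upper region $N_v$ and a lower region $S_v$. For $o$ these are the faces $N$ and $S$. For $v_i$ they are the terminals of $\Theta_i$, and for $v_{ij}$ they are the two faces beside the path. We use only rotations of the picture, and for $v\neq o$ we put on top the region that lies to the left of its tangle in the row of its parent. Let $R_j$ be the regions separating consecutive items of the row, numbered cyclically from left to right as in Figure \ref{fig:row}. Put
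\[
a_j=[N_v,R_j],\qquad b_j=[R_j,S_v],\qquad g_v=a_jb_j=[N_v,S_v].
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0) circle (0.85); \node at (0,0) {\small tangle};
\draw (-2.8,0.6)--(-0.6,0.6); \draw (-2.8,-0.6)--(-0.6,-0.6);
\draw (0.6,0.6)--(2.8,0.6)--(4,-0.6)--(5.8,-0.6);
\draw (0.6,-0.6)--(2.8,-0.6)--(3.28,-0.12); \draw (3.52,0.12)--(4,0.6)--(5.8,0.6);
\node at (-1.9,0) {\small $R_{j-1}$}; \node at (1.9,0) {\small $R_j$}; \node at (4.9,0) {\small $R_{j+1}$};
\node at (-1.9,0.87) {\small $A=a_{j-1}$}; \node at (-1.9,-0.87) {\small $B=b_{j-1}$};
\node at (1.8,0.87) {\small $D^{-1}=a_j$}; \node at (1.8,-0.87) {\small $C^{-1}=b_j$};
\node at (3.4,1.15) {$N_v$}; \node at (3.4,-1.15) {$S_v$};
\end{tikzpicture}
\caption{Part of a row with $s_v=1$}\label{fig:row}
\end{figure}

Let $s_v=1$ if the overstrands of the row run from top left to bottom right, and let $s_v=-1$ otherwise. Since the diagram is alternating, this is well defined and adjacent vertices have opposite signs. At a crossing between $R_{j-1}$ and $R_j$, we have $b_j=a_{j-1}$ if $s_v=1$ and $a_j=b_{j-1}$ if $s_v=-1$. If $g_v$ is not bounded, then in the coordinates of Lemma \ref{lem:form} this relation reads
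\begin{equation}\label{eq:crossing}
x_j=-\lambda^{s_v}x_{j-1},\qquad y_j=-\lambda^{-s_v}y_{j-1}.
\end{equation}

A tangle between $R_{j-1}$ and $R_j$ corresponds to a neighbour $u$ of $v$. It gives the square
\[
(A,B,C,D)=(a_{j-1},b_{j-1},b_j^{-1},a_j^{-1}),
\]
in which $AB=g_v$ and $BC=g_u^{\pm1}$. Its invariants are $P=x_jy_{j-1}$ and $Q=x_{j-1}y_j$. If $u$ is a child of $v$, then $BC=g_u$, and the same circle gives the square $(A^{-1},D^{-1},C^{-1},B^{-1})$ in the row of $u$.

We call $v$ bounded or resonant when $g_v$ is.

\begin{lem}\label{lem:dichotomy}
Every vertex of $\TT$ is bounded or resonant.
\end{lem}

\begin{proof}
Suppose not. Among the vertices that are neither, choose $v$ with $|\tr g_v|=|\lambda|$ maximal. Every neighbour $u$ satisfies $|\tr g_u|\le\max(|\lambda|,|m|^2)=|\eta\lambda|$, and $|\eta|\ge1$. At each tangle of the row, \eqref{eq:traces} gives $|P+Q|\le|\eta\lambda|$. As $PQ=\eta^2$, it follows that $|P|,|Q|\le|\eta\lambda|$. So $x_j/x_{j-1}=P/\eta=\eta/Q$ has absolute value between $|\lambda|^{-1}$ and $|\lambda|$. Going once around the row and using \eqref{eq:crossing}, we find $|\lambda|^{w(v)}\le|\lambda|^{\deg v}$. This is a contradiction.
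\end{proof}

Suppose that both ends of an edge $uv$ of $\TT$ are resonant, and read its square in the row of $v$. We say that the edge \emph{points to $v$} if $s_v=1$ and $AC$ is bounded, or if $s_v=-1$ and $BD$ is bounded. By Lemma \ref{lem:PQ}, exactly one of $AC$ and $BD$ is bounded. Which one it is does not depend on the row in which the square is read, and $s_u=-s_v$. So the edge points to exactly one of its ends. Let $\nu(v)$ be the number of edges pointing to $v$, which is zero if $v$ is bounded.

\begin{lem}\label{lem:majority}
Every vertex satisfies $2\nu(v)<\deg v$.
\end{lem}

\begin{proof}
Let $v$ be resonant, and write $\nu=\nu(v)$ and $d=\deg v$. We treat $s_v=1$; for $s_v=-1$, exchange $x$ with $y$ and $P$ with $Q$. Call a tangle of the row \emph{marked} if its edge points to $v$. By Lemmas \ref{lem:PQ} and \ref{lem:dichotomy}, we have $|P|=|m|^2$ at each marked tangle and $|Q|\le|m|^2$ at every tangle.

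\medskip
{\bf Case 1}\quad $\eta\ne0$.

Put $\theta=|m|^2/|\eta|>1$. The ratio $|x_j/x_{j-1}|$ is $|m|^2$ at a crossing, is $\theta$ at a marked tangle, and is at least $\theta^{-1}$ at an unmarked tangle. The product of all these ratios is $1$. Hence $\theta^{\nu-(d-\nu)}<1$, and so $2\nu<d$.

\medskip
{\bf Case 2}\quad $\eta=0$.

Suppose that $2\nu\ge d$. For each $j$, at most one of $x_j$ and $y_j$ is non-zero. On the left of a marked tangle $y\neq0$, and on its right $x\ne0$. Crossings do not change which coordinate is non-zero, so an unmarked tangle lies between any two cyclically consecutive marked ones. Hence $2\nu=d$, and marked and unmarked tangles alternate.

Consider the stretch of $k\geq 0$ crossings between two consecutive tangles. The non-zero coordinate along it is a factor of $P$ at the marked end and a factor of $Q$ at the unmarked end. By \eqref{eq:crossing}, its absolute value at the unmarked end is $|m|^{2k}$ times that at the marked end. Multiplying over all stretches gives
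\[
\prod_{\text{unmarked}}|Q|=|m|^{2w(v)}\prod_{\text{marked}}|P|=|m|^{2w(v)+2\nu}.
\]
The left side is at most $|m|^{2\nu}$, which is a contradiction.
\end{proof}

\begin{lem}\label{lem:formula}
The only slope on $\partial M$ whose image under $\rho$ is bounded is the number $r$ given by
\[
\frac r2=\sum_{v_i\ \mathrm{bounded}}e_i+\sum_{v_{ij}\ \mathrm{resonant}}q_{ij}-\sum_i\nu(v_i)+
\begin{cases}0&\text{if $o$ is bounded,}\\ 3n+\nu(o)&\text{if $o$ is resonant.}\end{cases}
\]
\end{lem}

\begin{proof}
Cut the diagram into arcs at the crossings and at the circles. Each arc belongs to one row and corresponds to one $a_j$ or $b_j$. Give every pair $(a_j,b_j)$ adapted frames, using a single basis for each resonant vertex.

Travel once along the knot. On an arc with $X$ to the left and $Y$ to the right, let $p$ be the $m$--eigenvector of $[X,Y]$ in the frame of that arc. Let $X',Y',p'$ be the corresponding data for the next arc. Put $h=[X',X]$ if we pass under a crossing, and $h=1$ otherwise. Then $[X',Y']=h[X,Y]h^{-1}$, so $hp=cp'$ for a scalar $c$.

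The composite of the matrices $h$ is $\rho(\ell_b)$, where $\ell_b$ is a longitude with the blackboard framing. Take $\mu$ to be the meridian giving $[X,Y]$ on the first arc. The eigenvalue of $\rho(\ell_b)$ on the $m$--eigenvector of $\rho(\mu)$ then has logarithmic absolute value
\[
\Lambda=\sum\log|c| .
\]
Reversing the direction of travel replaces $h$ by $h^{-1}$ and exchanges the two vectors of each frame. Since frames have determinant of absolute value $1$, it does not change $|c|$. So we may compute each term in whichever direction is convenient.

\medskip
{\bf Claim 1}\quad A crossing in the row of $v$ contributes $-s_v$ to $\Lambda$ if $v$ is bounded, and $s_v$ if $v$ is resonant.

Travel from left to right on both strands, and write $(a,b)$ and $(a',b')$ for the pairs before and after the crossing. If $s_v=1$, the two scalars are defined by
\[
p_a=c_1p_{b'}\qquad\text{and}\qquad a\,p_b=c_2p_{a'} .
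\]
If $v$ is bounded, then $|c_1c_2|=|\det(ap_b,p_a)|=|m|^{-1}|\det(ap_b,ap_a)|=|m|^{-1}$. If $v$ is resonant, compare first coordinates in \eqref{eq:frames} and note that $ap_b=m^{-1}g_vp_b$. This gives $|c_1|=1$ and $|c_2|=|\lambda/m|=|m|$. If $s_v=-1$, the same equations hold with the two pairs exchanged and the scalars inverted. This proves the claim.

\medskip
{\bf Claim 2}\quad A circle contributes $2s_v$ to $\Lambda$ if its edge in $\TT$ points to a vertex $v$, and $0$ if the edge has a bounded end.

Read the square in the row of the parent, and travel into the tangle of the child on all four strands. The matrices $[X,Y]$ are then $A,B,C,D$. The frames outside the circle are adapted to $AB$, and those inside are adapted to $BC$. So the contribution is the number $\Delta$ of Lemma \ref{lem:change}. If both ends are resonant and $AC$ is bounded, the edge points to the end with sign $1$. If $BD$ is bounded, it points to the end with sign $-1$. This proves the claim.

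\medskip
Together the claims give
\begin{equation}\label{eq:Lambda}
\Lambda=\sum_{v\ \mathrm{resonant}}s_v\big(w(v)+2\nu(v)\big)-\sum_{v\ \mathrm{bounded}}s_vw(v).
\end{equation}
Let $s$ be the common sign of the $v_i$, so that the root and the leaves have sign $-s$. Let $\cro=\sum_v w(v)$ be the number of crossings.

To fix the framing, apply \eqref{eq:Lambda} to the abelian representation $\mu\mapsto\operatorname{diag}(m,m^{-1})$. For the root and the leaves, the loop defining $g_v$ passes through white regions and misses the Seifert surface, so these vertices are bounded. For $v_i$ the loop has linking number $\pm2$ with the knot, so $v_i$ is resonant. Thus $\Lambda=s\cdot\cro$ for this representation. It follows that $\ell_b=\ell\mu^{s\cdot\cro}$, where $\ell$ is a null-homologous longitude. All crossings are positive, so $\ell_b$ has slope $\cro$. Hence $\ell^{k'}\mu^{sk}$ has slope $k/k'$.

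Returning to $\rho$, the image of this element is bounded exactly when $k'(\Lambda-s\cdot\cro)+sk=0$. Therefore $r=\cro-s\Lambda$. Substitute \eqref{eq:Lambda}, and note that $\nu(v_{ij})=0$ by Lemma \ref{lem:majority}.
\end{proof}

\begin{pro}\label{pro:few}
Every $\SL_2$--detected slope of $K_n$ other than $1/0$ has the form $r(\omega)+2k$, where $\omega$ is a sparse pattern and $k$ is an integer with $k=0$ or $2n\le k\le4n$.
\end{pro}

\begin{proof}
Let $\rho$ detect the slope. By Proposition \ref{pro:weak}, the meridian fixes no vertex, so the preceding lemmas apply. A boundary curve of an associated surface fixes a vertex. Hence the slope is the number $r$ of Lemma \ref{lem:formula}.

Define a pattern $\omega$ by setting $\epsilon_i=1$ if and only if $v_i$ is bounded, and $I_i=\{j: v_{ij}\text{ is resonant}\}$. Suppose that $\epsilon_i=0$. No edge points to a leaf, so the edge $v_iv_{ij}$ points to $v_i$ for each $j\in I_i$. Since $\deg v_i=4$, Lemma \ref{lem:majority} gives $|I_i|\le\nu(v_i)\le1$. Thus $\omega$ is sparse.

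If $o$ is bounded, then $\nu(v_i)=|I_i|$ whenever $\epsilon_i=0$, and so $r=r(\omega)$. If $o$ is resonant, then $r=r(\omega)+2k$ with $k=3n+\nu(o)-\nu'$, where $\nu'$ is the number of edges $ov_i$ that point to $v_i$. Both $\nu(o)$ and $\nu'$ lie between $0$ and $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{pro:many} gives hyperbolicity and (1). Proposition \ref{pro:few} gives (2), since there are $12^n$ sparse patterns and $2n+2$ values of $k$, and the slope $1/0$ adds at most one.

For (3), let $\omega'$ be one of the $14^n-12^n$ admissible patterns that are not sparse. Then $r(\omega')$ is a positive boundary slope, so it is strict, and $r(\omega')/2$ lies in $[\sigma(\omega')-2n,\,\sigma(\omega')]$. By Proposition \ref{pro:few}, half of any finite $\SL_2$--detected slope lies in $[\sigma(\omega)-n,\,\sigma(\omega)+4n]$ for some sparse $\omega$. These intervals are disjoint by \eqref{eq:gap}. Hence $r(\omega')$ is not $\SL_2$--detected.
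\end{proof}

\end{document}
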